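# Once-subtracted ππ dispersion relations from the sigma pole to all energies, and a limit on convergent Roy-like equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive once-subtracted Roy-like equations for all ππ partial waves, assuming Mandelstam analyticity and Regge growth. They hold at every physical energy and throughout the half-plane ${\rm Re}\,s>4m_\pi^2$, whereas the GKPY equations stop near 1.1 GeV. Their only input is $a_0^0$ and the physical imaginary parts, summed over angular momentum with universal weights. We then prove that some resummation is unavoidable: no linear Roy-like equation with an absolutely convergent partial-wave series gives the S0 wave at any energy above 3.2 GeV. Finally we discuss the σ pole, for which no resummation is needed. No new fit to data is made.

## 1. Introduction

In 1971 Roy [1] expressed the ππ partial waves through two scattering lengths and their own imaginary parts in the physical region. His equations (RE) underlie the modern phase shifts [2] and the prediction of the σ pole from chiral input [3]. Kamiński, García-Martín, Grynkiewicz and Peláez [4] showed that a once-subtracted version, the GKPY equations, is much less affected by the error of $a_0^2$ between 0.4 and 1.1 GeV. From data alone they found $\sqrt{s_\sigma}=461^{+14.5}_{-15.5}-i(255\pm16)$ MeV. That analysis was completed in [5,6], and recent determinations are given in [7,8].

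Two limitations remain. The GKPY equations still contain $a_0^2$. Like RE, they also end at $s=68m_\pi^2$, where the partial-wave expansion of their input stops converging. Higher energies are therefore studied with forward dispersion relations, which do not separate spins [7], or with truncated RE used beyond their range [9].

Dispersion relations on crossing-symmetric curves reach $s/m_\pi^2=89.9$ [10], $125.31$ [11] and $164.4$ [12]. Ref. [13] lists the last value, 1.79 GeV, as the record, and calls the extension to all energies a long-standing problem. It obtains all-energy equations for identical scalars, but these also need the amplitude at imaginary energies. There is an earlier proposal by Auberson and Ciulli [14], which we have not been able to consult. We claim no priority for the idea of an all-energy equation.

Here we remove both limitations, and we show that ordinary convergent equations can never reach all energies. Our curves are among those of Mahoux, Roy and Wanders [11]. That one constant suffices in principle follows from Olsson's sum rule [15,16], and re-expansion beyond the Lehmann ellipse goes back to [17]. To our knowledge, the explicit once-subtracted equations on the whole half-plane and the impossibility result are new.

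## 2. Once-subtracted equations at all energies

We set $m_\pi=1$, $s+t+u=4$ and $z=(t-u)/(s-4)$. The isospin amplitudes $T^I=\sum_\ell(2\ell+1)f^I_\ell(s)P_\ell(z)$ are
$$T^{2,1}=A(t,u,s)\pm A(u,s,t),\qquad T^0=3A(s,t,u)+T^2 ,$$
and $W^I$ denotes their $s$-channel absorptive parts. We make three assumptions.

**(i)** $A(s,t,u)=A(s,u,t)$ is holomorphic when none of $s,t,u$ lies in $[4,\infty)$, and real when all three are real and below 4. It is locally Hölder continuous up to the edges of the cut in one variable, with the other two off their cuts.

**(ii)** At fixed $s'>4$, $W^I$ is holomorphic except for real $t\ge t_0$ or $u\ge t_0$. Here $t_0=16s'/(s'-4)$ for $s'\le20$ and $t_0=4s'/(s'-16)$ above.

**(iii)** For some $\delta>0$, $A(s,t,u)=O(|s|^{1-\delta})$ and $A(t,u,s)=O(|s|^{2-\delta})$ as $|s|\to\infty$, locally uniformly in ${\rm Re}\,t<1$.

The first two express Mandelstam analyticity. The third accommodates ρ and Pomeron exchange. With
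$$c=\frac{s'-4}{2},\qquad b^2=t_0(t_0+2c),\qquad \zeta=\frac{c+t_0+b}{c},$$
the Lehmann ellipse in $t$ has centre $-c$ and semi-axes $c+t_0$ and $b$. The partial waves obey $\limsup_\ell|{\rm Im}f_\ell^I|^{1/\ell}\le1/\zeta$.

Following [4], we split the equations into subtraction, kernel and driving terms. Our first result is that, **for all $I,\ell$ and all ${\rm Re}\,s>4$ on the first sheet**,
$$f^I_\ell(s)=ST^I_\ell+KT^I_\ell(s)+DT^I_\ell(s),\tag{1}$$
where $ST^0_0=a_0^0$, $ST_0^2=\frac25a_0^0$, all other $ST$ vanish, and
$$KT^I_\ell(s)=\lim_{\epsilon\to0^+}\sum_{I',\ell'}\frac{1}{\Gamma(1+\epsilon\ell')}\int_4^{s_{max}}ds'\,K^{II'}_{\ell\ell'}(s,s')\,{\rm Im}f^{I'}_{\ell'}(s').\tag{2}$$
Real $s$ means $s+i0$, and $s_{max}>{\rm Re}\,s$ is arbitrary. At fixed $s$ the driving term is $O(s_{max}^{-\delta})$.

To define the kernels, let
$$\frac1\mu=-\frac1s-\frac1t-\frac1u=\frac{4}{(s-4)(1-z^2)}-\frac1s,\qquad z'^2=1-\frac{4\mu s'}{(s'-4)(s'+\mu)}.\tag{3}$$
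Evaluate $W^0$, $W^2$ and $V=W^1/[(s'-4)z']$ at $(s',z')$. All three are even in $z'$. Put
$$G(s,t,u)=\frac{W^0-W^2}{3(s'-s)}+\frac{W^2+(s-u)V}{2(s'-t)}+\frac{W^2+(s-t)V}{2(s'-u)}-\frac{sV}{s'+\mu}.\tag{4}$$
We will show that
$$A(s,t,u)=\frac{a_0^0}{5}+\frac1\pi\int_4^\infty ds'\Big[G(s,t,u)-\tfrac35G(4,0,0)-\tfrac25G(0,4,0)\Big],\tag{5}$$
with the same $\mu$ in all three terms.

Eq. (1) follows on forming $T^I$ and applying $\frac12\int_{-1}^1dz\,P_\ell(z)$. The region $s'>s_{max}$ gives $DT$. Replacing $W^{I'}$ by $(2\ell'+1)P_{\ell'}(z')$, and the other two absorptive parts by zero, gives $K^{II'}_{\ell\ell'}$. For example, with $\Lambda=\ln[1+(s-4)/s']/(s-4)$,
$$\pi K^{00}_{00}=\frac1{s'-s}-\frac1{s'-4}+\frac23\Big(\Lambda-\frac1{s'}\Big),\qquad \pi K^{02}_{00}=\frac{10}3\Big(\Lambda-\frac1{s'}\Big),$$
$$\pi K^{01}_{01}=\frac{6}{s'-4}\Big[(s'-4+2s)\Lambda-1-\frac4{s'}-(s-4)\int_0^1\frac{dz}{s'+\mu}\Big].\tag{6}$$

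**The curve.** To derive (5), take $-1<z<1$. Since $|s-4|<|s|$, Eq. (3) shows that $|\mu|\le|s-4|/3$, that $\mu>0$ for real $s$, and that $\mu$ is not real otherwise. For ${\rm Re}\,s\ge16/3$ it gives ${\rm Re}\,\mu>0$. For smaller ${\rm Re}\,s$,
$$-{\rm Re}\,\mu\le|\mu|^2\,{\rm Re}(1/s)\le{\rm Re}\,s/9<16/27 .$$
Thus (iii) always applies near $t=-\mu$.

Now hold $\mu$ fixed. The triples with this value of $\mu$ are the roots $x_1,x_2,x_3$ of $Y(x)=y$, where
$$Y(x)=\frac{\mu x^2(x-4)}{x+\mu},\qquad \prod_i(x-x_i)=\Big(1+\frac x\mu\Big)\big(Y(x)-y\big).\tag{7}$$
If one root is $s'>4$, the other two satisfy $t'+u'=4-s'$ and
$$p'\equiv t'u'=c^2(1-z'^2)=\frac{s'-4}{1/\mu+1/s'}\notin(-\infty,0].\tag{8}$$
Hence neither $t'$ nor $u'$ is real and non-negative, and two cuts are never met at once. It follows that $\mathcal C=Y([4,\infty))$ is a simple smooth arc from $0$ to $\infty$.

**Cauchy's theorem.** Take two triples $(s,t,u)$ and $(s_1,t_1,u_1)$ on the curve and off the cuts. Define
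$$\Phi(y)=\sum_{\rm cyclic}A(x_1,x_2,x_3)\,k(x_1)\frac{dx_1}{dy},\qquad k(x)=\frac1{x-s}-\frac1{x-s_1}.$$
This is symmetric in the roots, so it is single valued off $\mathcal C$. Where roots coincide, $dx_i/dy$ is less singular than a simple pole. Such points are removable if they lie off $\mathcal C$ and integrable if they lie on it. The only poles come from $k$, with residues $A(s,t,u)$ and $-A(s_1,t_1,u_1)$.

As $y\to\infty$, two roots behave as $\pm\sqrt{y/\mu}$. For these, $k\,dx/dy=O(|y|^{-3/2})$ and $A=O(|y|^{(1-\delta)/2})$. The third root tends to $-\mu$, with $k\,dx/dy=O(|y|^{-2})$ and $A=O(|y|^{1-\delta/2})$. So $\Phi=O(|y|^{-1-\delta/2})$, and the circle at infinity drops out.

The discontinuity across $\mathcal C$ is the one in $s'$. With a dot denoting $d/ds'$, we obtain
$$A(s,t,u)-A(s_1,t_1,u_1)=\frac1\pi\int_4^\infty ds'\Big[k(s')\frac{W^0-W^2}3+k(t')\dot t'\,\frac{W^2+W^1}2+k(u')\dot u'\,\frac{W^2-W^1}2\Big].\tag{9}$$

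**Reduction of the kernel.** Applying (7) to $(s,t,u)$ and to $(s',t',u')$ gives
$$(t'-s)(u'-s)=\frac{(s+\mu)(s'-t)(s'-u)}{s'+\mu}.$$
Its logarithmic derivative is
$$L\equiv\frac{\dot t'}{t'-s}+\frac{\dot u'}{u'-s}=\frac1{s'-t}+\frac1{s'-u}-\frac1{s'+\mu}.$$
Next use $t'-u'=2(t'-s)+(s'-4+2s)$, the same relation with $t'\leftrightarrow u'$, and $\dot t'+\dot u'=-1$. They give
$$(t'-u')\Big[\frac{\dot t'}{t'-s}-\frac{\dot u'}{u'-s}\Big]=(s'-4+2s)L-2=\frac{s-u}{s'-t}+\frac{s-t}{s'-u}-\frac{s'-4+2s}{s'+\mu}.$$
Since $W^1=(t'-u')V$, the bracket in (9) equals $G(s,t,u)-G(s_1,t_1,u_1)$.

By (i), $W^I$ and $V$ vanish at threshold like $(s'-4)^\gamma$ for some $\gamma>0$. We may therefore let the second triple tend to $(4,0,0)$, with $s_1\uparrow4$, or to its permutation $(0,4,0)$. Both lie on the curve for every $\mu$, and
$$A(4,0,0)=\frac{a_0^0-a_0^2}{3},\qquad A(0,4,0)=\frac{a_0^2}{2}.$$
Combining the two limits with weights $3/5$ and $2/5$ cancels $a_0^2$ and proves (5). Real $s$ follows as a boundary value.

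At large $s'$, on the branch $z'\to1$, the bracket in (9) is
$$\frac{s-s_1}{6s'^2}(2W^0+3W^1-5W^2)+O\big(s'^{-3}\max_I|W^I|\big).$$
The first combination is the absorptive part of $6[A(s',t',u')-A(u',t',s')]$. By (iii) the whole expression is $O(s'^{-1-\delta})$, uniformly in $z$. This justifies the projection and the bound on $DT$. For real $s$ and $s'\ge s$ one has $z^2\le z'^2\le1$, so $DT$ then involves physical angles only.

The difference of the two limits is a sum rule for each $\mu$:
$$2a_0^0-5a_0^2=\frac4\pi\int_4^\infty ds'\Big[\frac{2W^0-5W^2}{s'(s'-4)}+\frac{9V}{s'}-\frac{6V}{s'+\mu}\Big].\tag{10}$$
At $\mu=0$ it reduces to Olsson's [15], which checks the normalization.

## 3. Resummation of the kernel terms

It remains to prove (2). For large $|s|$ the point $z'$ leaves the Lehmann ellipse. By (8), however, it is never real with $|z'|\ge1$, and this is enough.

We use Mittag-Leffler's summation theorem [18]. If $\chi(\eta)=\sum\chi_\ell\eta^\ell$ continues holomorphically to a domain star-shaped about $0$, then $\sum\chi_\ell\eta^\ell/\Gamma(1+\epsilon\ell)\to\chi(\eta)$ as $\epsilon\to0^+$, uniformly on compact subsets. The link between Legendre and power series is classical [19], and we prove the part we need.

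Fix $s'$, drop the isospin index, and for $|\eta|<1$ write
$$\psi(\eta)=\sum_\ell{\rm Im}f_\ell\,\eta^\ell=\frac12\int_{-1}^1\frac{W(s',x)\,dx}{\sqrt{1-2x\eta+\eta^2}}.$$
The series converges for $|\eta|<\zeta$. When $\eta$ leaves the unit disc in the upper half-plane, the branch point $x=(\eta+1/\eta)/2$ crosses $(-1,1)$ from below. Since $W$ is holomorphic in the upper half-plane, the path can be pushed ahead of it. The lower half-plane is treated in the same way. Hence
$$\chi=\psi+2\eta\psi'=\sum_\ell(2\ell+1)\,{\rm Im}f_\ell\,\eta^\ell$$
is holomorphic except for real $|\eta|\ge\zeta$.

Laplace's integral for $P_\ell$ gives, for physical $z'$,
$$W(s',z')=\frac1\pi\int_0^\pi d\omega\;\chi\big(z'+\sqrt{z'^2-1}\,\cos\omega\big).\tag{11}$$
For any $z'$ allowed by (8), the argument of $\chi$ runs over a segment from $Re^{i\theta}$ to $e^{-i\theta}/R$, with $\sin\theta\ne0$. This segment meets the real axis only at $2R\cos\theta/(1+R^2)\in[-1,1]$. It avoids the cuts of $\chi$, so (11) holds there by analytic continuation. Applying the summation theorem under the integral yields
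$$W(s',z')=\lim_{\epsilon\to0^+}\sum_\ell\frac{(2\ell+1)\,{\rm Im}f_\ell(s')\,P_\ell(z')}{\Gamma(1+\epsilon\ell)}.\tag{12}$$
The convergence is locally uniform in $z'$, so it carries over to $V$.

The sum and the limit can be taken outside the integrals, for the following reasons.

- For $s'$ in a compact subset of $(4,\infty)$, $\chi$ is uniformly bounded on a fixed contour around the segments in (11). Cauchy's formula makes (12) uniform in $s'$ and $z$.
- Near threshold, $|{\rm Im}f_\ell|\le C^{\ell+1}(s'-4)^{\ell+\gamma}$ and $|P_\ell(z')|\le C^\ell(s'-4)^{-\ell/2}$. This gives an integrable majorant.
- Near the pole $s'=s$, for real $s$, $z'^2$ is close to $z^2$. The ordinary series then converges geometrically in Hölder norm.

This completes the proof of (1).

For real $s$ there is also a version of (12) with finitely many waves. Replace $1/\Gamma(1+\epsilon\ell)$ by Euler's weight
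$$B_N(\ell)=10^{-N}\sum_{j=\lfloor\ell/2\rfloor}^{N}\binom Nj9^{N-j},$$
which turns $\sum_kv^k$ into $[1-v((9+v)/10)^N]/(1-v)$.

For real $s$, Eq. (8) gives $0<p'<s'(s'-4)$. The point lies inside the Lehmann ellipse if $p'<(c+t_0)^2$. This holds whenever $s'\le24$, because then $t_0\ge12$. So the ordinary series can diverge only for $s'>24$ and $-3.8<z'^2<0$, where the argument in (11) has $-17.2<\eta^2\le0$.

Apply Cauchy's formula in the variable $\eta^2$ to $\chi$, or to $\chi/\eta$ for $I=1$, on a contour close to the cut and closed by a large circle. Only values of $v$ near $[-17.2,0]$ occur, and on that interval $|9+v|\le9$. Wherever the ordinary series diverges, the error is therefore $O(q^N)$ for every $q>0.9$. This rate does not depend on the energy.

## 4. Convergent versus resummed equations

One might hope that better kernels would make the weights unnecessary, continuing the progress of [10–12]. Our second result excludes this. **For any real $s\ge524$, and so at any energy above 3.2 GeV, there is no identity**
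$${\rm Re}f_0^0(s)=\alpha_0a_0^0+\alpha_2a_0^2+\sum_{I',\ell'}\int_4^\infty ds'\,K^{I'}_{\ell'}(s,s')\,{\rm Im}f^{I'}_{\ell'}(s')\tag{13}$$
**that holds for every amplitude obeying (i)–(iii), with the sum and integral converging absolutely on $22\le s'\le182$.** The coefficients and kernels are otherwise arbitrary, and need not come from any curve.

The proof constructs amplitudes whose input is exponentially smaller than their output. Let
$$\varphi(x)=\frac{7-3w}{7+3w},\qquad w=\sqrt{\frac{182-x}{22-x}},\qquad F=\varphi(s)\varphi(t)\varphi(u),\tag{14}$$
with ${\rm Re}\,w\ge0$. The function $\varphi$ is holomorphic off $[22,182]$, obeys $|\varphi|\le1$, and vanishes at $x=-14$. All numbers below are evaluations of (14).

We can write $\varphi=-40(x+14)/D$, with $D=(7\sqrt{22-x}+3\sqrt{182-x})^2$. Along the upper edge of the cut, $\arg D$ falls monotonically from $0$ to $-\pi$. The phase representation of $D$ therefore gives
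$$|\varphi(x)|=\frac25\exp\int d\rho(x')\ln\Big|\frac{x+14}{x-x'}\Big|,\tag{15}$$
where $\rho$ is a probability measure on $[22,182]$.

**The input is small.** We claim that, on the closed Lehmann ellipses,
$$|\varphi(t)\varphi(u)|<r\equiv0.0431\qquad(22\le s'\le182).\tag{16}$$

In the variable $p=tu$, the ellipse becomes one with foci $0,c^2$ and major axis $[-b^2,c^2+b^2]$. It lies in the disc with that diameter. On this disc $\varphi(t)\varphi(u)$ is holomorphic in $p$, because $t_0<22$.

We have $(t-x')(u-x')=p+x'(x'+2c)$. On the boundary circle its squared modulus is an affine function of ${\rm Re}\,p$. By (15), $|\varphi(t)\varphi(u)|^2$ is there an affine function divided by a geometric mean of positive affine functions, which is concave. Such a ratio is largest at an endpoint. By the maximum principle, only $p=-b^2$ and $p=c^2+b^2$ need checking.

At $p=-b^2$ we have $t=t_0$ and $u=u_0=-(s'-8)^2/(s'-16)\le-32$. On $(-\infty,22)$, $|\varphi|$ grows monotonically away from $-14$. This gives:

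| range of $s'$ | largest $t_0$ | smallest $u_0$ | bound on $\lvert\varphi(t_0)\rvert$ | bound on $\lvert\varphi(u_0)\rvert$ |
|---|---|---|---|---|
| $[22,40]$ | $44/3$ | $-128/3$ | 0.344 | 0.112 |
| $[40,120]$ | $20/3$ | $-1568/13$ | 0.184 | 0.232 |
| $[120,182]$ | $60/13$ | $-15138/83$ | 0.156 | 0.273 |

Each product is below $0.043$.

At $p=c^2+b^2$ we have $t=\bar u=-c+ib$, with $9\le c\le89$. The function $b^2=4s'(s'-8)^2/(s'-16)^2$ is convex and is below 800 at both ends of the range. By (15), $|\varphi(t)|^2$ is $4/25$ times the geometric mean of
$$\frac{(c-14)^2+b^2}{(c+x')^2+b^2}.$$
This ratio increases with $b^2$, so we may set $b^2=800$.

- For $c\le30$ it is at most $1056/(9+x')^2$. Since $|\varphi(-9)|<0.031$, we get $|\varphi(t)|^2\le\frac{1056}{25}\varphi(-9)^2<0.041$.
- For $c\ge30$ it increases with $c$, because $(c-14)(c+x')>800$. At $c=89$ one finds $|w|^2=2.37869$ and ${\rm Re}\,w=1.53822$, so $|\varphi(t)|^2=0.04298$.

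This proves (16). At threshold, $|F(4,0,0)|<0.002<r$.

**The output is larger.** At $s=524$ and $z=0$,
$$F=\varphi(524)\,\varphi(-260)^2>0.4773\times0.3016^2>0.0434.\tag{17}$$
This value grows with $s$. Indeed, by (15) and with $h=(s-4)/2$,
$$\frac{d\ln F}{ds}=\int d\rho\,(x'+14)\Big[\frac1{(h-14)(h+x')}-\frac1{(s+14)(s-x')}\Big]>0,$$
because $s+14>2(h-14)$ and $2(s-x')>h+x'$.

**The contradiction.** The amplitudes $A_n=F^{2n}$ are bounded and totally symmetric, and they obey (i)–(iii). They have $T^0=5A_n$, $T^1=0$ and $T^2=2A_n$, with absorptive parts that vanish outside $[22,182]$.

By compactness, (16) persists on slightly larger ellipses, with $\zeta$ replaced by $\nu\zeta$ for some $\nu>1$. Neumann's formula for Legendre coefficients then gives
$$|{\rm Im}f^I_\ell[A_n]|\le C\,r^{2n}(\nu\zeta)^{-\ell}.$$

We compare with one fixed amplitude,
$$A_*=H(s,t)+H(t,u)+H(u,s),\qquad H(s,t)=\iint\frac{g(x,x')\,dx\,dx'}{(x-s)(x'-t)}.$$
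Here $g$ is smooth and symmetric. It is positive for $4<x,x'<200$ with $x'>t_0(x)$, and zero elsewhere. This amplitude also obeys (i)–(iii).

For $I=0,2$ and even $\ell$, ${\rm Im}f^I_\ell[A_*]$ is a positive multiple of $\int g(s',x')\,Q_\ell(1+x'/c)\,dx'$. In
$$Q_\ell(x)=\int_0^\infty\big(x+\sqrt{x^2-1}\cosh\omega\big)^{-\ell-1}d\omega$$
keep only small $\omega$, and keep only $x'$ just above $t_0$. This gives ${\rm Im}f^I_\ell[A_*]\ge C'(\nu\zeta)^{-\ell}$ on $[22,182]$, with $C'>0$. Therefore
$$|{\rm Im}f^I_\ell[A_n]|\le C''r^{2n}\,{\rm Im}f^I_\ell[A_*].\tag{18}$$

Suppose that (13) converges absolutely for $A_*$. By (18), its right-hand side for $A_n$ is $O(0.0431^{2n})$. Its left-hand side is $\frac52\int_{-1}^1F^{2n}dz$. Since $F$ is real there, (17) makes this at least a positive constant times $0.0434^{2n}$. The two sides disagree for large $n$, which proves the result.

Positivity does not help, because $A_n+C''r^{2n}A_*$ has non-negative imaginary parts and leads to the same contradiction. Neither does any finite number of further subtraction constants taken as Taylor coefficients at $s=t=u=4/3$, where $|F|<r$. The argument does not cover nonlinear relations that use full unitarity.

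## 5. Position of the σ pole

The σ pole is a first-sheet zero of $S_0^0=1+2i\sqrt{1-4/s}\,f_0^0$. The final GKPY value [6] is $457^{+14}_{-13}-i\,279^{+11}_{-7}$ MeV, or $s_\sigma\simeq6.7-13.1i$. A recent RE-constrained fit [8] gives $437^{+7}_{-6}-i\,286^{+6}_{-8}$ MeV.

Both central values, and that of [4], satisfy ${\rm Re}\,s\ge16/3$ and $|s-4|\le18$. In that region the weights in (2) can be dropped. Indeed ${\rm Re}\,\mu>0$ and $|\mu|\le6$, so (8) gives ${\rm Re}\,p'>0$ and $|p'|\le12c$. Using $t_0\ge4$,
$$|p'|+|p'-c^2|\le12c+c\sqrt{c^2+144}<c^2+16c+32\le c^2+2b^2 .$$
The middle inequality reduces to $8c[(c-4)^2+16]+1024>0$. Hence $z'$ stays inside the Lehmann ellipse.

The S0 equation combines the advantages of the two sets compared in [4]. Its subtraction term is constant, as for GKPY. Its integrand vanishes at $s=4$, as for RE. Moreover $|\partial ST_0^0/\partial a_0^2|$ at the pole, which is $5.6$ for RE and $5/3$ for GKPY, is now zero.

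If $a_0^2$ is known, it can be put back with the best weight. Adding $\lambda$ times the angular average of (10) gives an exact equation, with the same domain, in which
$$ST_0^0=a_0^0+\lambda\,(2a_0^0-5a_0^2).$$
The RE and GKPY subtraction terms are the cases $\lambda=(s-4)/12$ and $\lambda=-1/3$. For any covariance of the scattering lengths, the best $\lambda$ therefore gives a subtraction error no larger than either.

For independent errors $\Delta_0$ and $\Delta_2$, the minimum is $5\Delta_0\Delta_2/\sqrt{4\Delta_0^2+25\Delta_2^2}$. With $\Delta_0=0.008$ and $\Delta_2=0.004$ [5], treated as independent, it is $0.0062$. The corresponding errors at the pole are $0.0072$ for GKPY and $0.031$ for RE.

These figures refer to the subtraction term alone. The error of the pole also involves $KT$, $DT$ and their correlations. Finding it requires a fit that we have not made, so we quote no new value of $s_\sigma$.

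## 6. Conclusions

Under assumptions (i)–(iii), Eq. (1) extends the once-subtracted analysis of ππ scattering from 1.1 GeV to all energies, with $a_0^0$ as its only constant. It covers the half-plane ${\rm Re}\,s>4m_\pi^2$, and so gives access to every second-sheet pole there with definite spin and isospin. Poles on sheets reached through inelastic cuts still need a further continuation.

The price is a resummation of the partial-wave series, and at high energy it cannot be avoided. Combining Sect. 4 with [12], the largest range $s_*$ of absolutely convergent linear Roy-like equations satisfies
$$164.4\,m_\pi^2\le s_*\le524\,m_\pi^2,$$
which lies between 1.79 and 3.2 GeV. Its exact value remains open.

The amplitudes $A_n$ also show that, above 3.2 GeV, accurate imaginary parts alone cannot bound the error of a real part. An error estimate there must use further information, such as the size of the absorptive parts outside the Lehmann ellipse.

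## References

[1] S. M. Roy, Phys. Lett. B 36, 353 (1971).

[2] B. Ananthanarayan, G. Colangelo, J. Gasser and H. Leutwyler, Phys. Rept. 353, 207 (2001).

[3] I. Caprini, G. Colangelo and H. Leutwyler, Phys. Rev. Lett. 96, 132001 (2006).

[4] R. Kamiński, R. García-Martín, P. Grynkiewicz and J. R. Peláez, arXiv:0811.4510.

[5] R. García-Martín, R. Kamiński, J. R. Peláez, J. Ruiz de Elvira and F. J. Ynduráin, Phys. Rev. D 83, 074004 (2011).

[6] R. García-Martín, R. Kamiński, J. R. Peláez and J. Ruiz de Elvira, Phys. Rev. Lett. 107, 072001 (2011).

[7] J. R. Peláez, P. Rabán and J. Ruiz de Elvira, Phys. Rev. D 113, 034018 (2026).

[8] W. A. Smith et al. (JPAC), arXiv:2608.23738.

[9] G. Colangelo, arXiv:2612.36064.

[10] G. Auberson and N. N. Khuri, Phys. Rev. D 6, 2953 (1972).

[11] G. Mahoux, S. M. Roy and G. Wanders, Nucl. Phys. B 70, 297 (1974).

[12] G. Auberson and L. Epele, Nuovo Cim. A 25, 453 (1975).

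[13] J. Elias Miró, A. Guerrieri, M. A. Gümüş and A. Zahed, arXiv:2509.14170.

[14] G. Auberson and S. Ciulli, Nuovo Cim. A 44, 549 (1978).

[15] M. G. Olsson, Phys. Rev. 162, 1338 (1967).

[16] I. Caprini, G. Colangelo and H. Leutwyler, Eur. Phys. J. C 72, 1860 (2012).

[17] R. E. Cutkosky and B. B. Deo, Phys. Rev. 174, 1859 (1968); S. Ciulli, Nuovo Cim. A 61, 787 (1969).

[18] G. H. Hardy, *Divergent Series* (Oxford, 1949), Chs. IV and VIII.

[19] Z. Nehari, J. Rational Mech. Anal. 5, 987 (1956).
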